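\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\Lop}{\mathrm L}
\newcommand{\CL}{\mathrm{CL}}
\newcommand{\sym}{\mathrm S}
\newcommand{\CS}{\mathrm{CS}}
\newcommand{\PS}{\mathrm{PS}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\TR}{TR}

\begin{document}
\title{A pointwise construction of the symbol valued trace on parameter dependent pseudodifferential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

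\begin{abstract}
We give a short proof of the theorem of Lesch and Pflaum that the $L^2$--trace of parameter dependent pseudodifferential operators of low order extends uniquely to a trace with values in symbols modulo polynomials. The trace is obtained by applying an arbitrary linear extension of the operator trace at each value of the parameter. Such an extension need be neither continuous nor tracial, but it always commutes with differentiation in the parameter. The proof uses no differential forms. It works over every connected cone, so the cohomological hypothesis of the original theorem can be dropped.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $E$ be a hermitian vector bundle over a closed Riemannian manifold $M$ of dimension $n$. Pseudodifferential operators on $E$ of order less than $-n$ have an $L^2$--trace, which we denote by $\tr$. For $n>0$ it is well known that $\tr$ does not extend to a trace on operators of all orders. \textsc{Melrose} \cite{Mel} found that operators depending on a real parameter behave better, and he based his eta--invariant on this fact.

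\textsc{Lesch} and \textsc{Pflaum} \cite{LP} considered the algebra $\Lop^*(M,E,\Gamma)$ of operators with a parameter $\mu$ in a connected cone $\Gamma\subset\R^p$. Write $\sym^*(\Gamma)$ for the symbols on $\Gamma$ and $\cP$ for the polynomials. Their main theorem \cite[Thm.~4.6]{LP} states that, if $H^1_{\rm dR}(\Gamma)=0$, exactly one linear map
\[
 \TR:\Lop^*(M,E,\Gamma)\longrightarrow\sym^*(\Gamma)/\cP
\]
satisfies
\begin{enumerate}
\item[(i)] $\TR(AB)=\TR(BA)$,
\item[(ii)] $\TR(\partial_jA)=\partial_j\TR(A)$ for $j=1,\dots,p$,
\item[(iii)] $\TR(A)=\tr A(\cdot)\bmod\cP$ whenever $A$ has order less than $-n$.
\end{enumerate}
Moreover, $\TR$ commutes with multiplication by $\mu_j$ and raises the order by $n$, up to an arbitrarily small loss at integer orders. On classical operators its values are $\log$--polyhomogeneous \cite[Lemma~5.1]{LP}. We prove all these statements, with no assumption on $H^1_{\rm dR}(\Gamma)$, in Theorems \ref{main} and \ref{classical}.

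The starting point, due to \textsc{Melrose}, is that differentiation in $\mu$ lowers the order. Thus the functions $\tr\partial^\alpha A$ exist for large $|\alpha|$, and one wants a single function which has them as its derivatives. In \cite{LP} this function is built one order at a time. That requires a Poincar\'e lemma for polynomial forms and two propositions on primitives of closed $1$--forms, and it is where the cohomology of $\Gamma$ enters.

For star-shaped cones there is a shorter way, which is the closest precursor of ours: subtract a Taylor polynomial from $A$ and take the trace of the rest \cite[Prop.~4.9]{LP}. The later accounts of \textsc{Lesch}, \textsc{Moscovici} and \textsc{Pflaum} \cite{LMP} and of \textsc{Lesch} \cite[Sec.~6.3]{Les} construct $\TR$ for $\Gamma=\R^p$. For classical operators, \cite[Rem.~5.4]{LP} also outlines a construction by cut-off integrals of local symbols, which rests on a change of variables formula for such integrals.

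Here we write the function down at once. Extend $\tr$ in any way to a linear functional $\tau$ on all pseudodifferential operators without parameter, and put
\begin{equation}\label{def}
 \TR(A):=\big(\mu\mapsto\tau(A(\mu))\big)\bmod\cP .
\end{equation}
Then (iii) and the rule for multiplication by $\mu_j$ are immediate. Property (ii) holds because the remainder in Taylor's formula has low order, and in low order $\tau$ is continuous (Lemma \ref{diff}). Property (i) follows from (ii) and the Leibniz rule. There are no primitives to choose or to patch together, and the shape of the cone plays no role.

Linear extensions of $\tr$ are familiar as weighted traces. For particular regularized traces the differentiation of families has been studied by \textsc{Cardona}, \textsc{Ducourtioux}, \textsc{Magnot} and \textsc{Paycha} \cite{CDMP} and by \textsc{Paycha} and \textsc{Rosenberg} \cite{PR}. We have not found in the literature the observation that in the parametric calculus \emph{every} linear extension works. The remaining ingredients are not new. Lemma \ref{low} is \cite[Thm.~2.2]{LP}, and the integration along rays which gives the growth and the expansion of $\TR(A)$ is the method of \cite[Prop.~4.3, Lemma~5.1]{LP}. We prove these steps too, so that only the standard calculus is assumed.

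\section{Review of the parametric calculus}

We use the setting of \cite[Sec.~2]{LP}. For the calculus see \textsc{Shubin} \cite{Shu} and \textsc{Lesch} \cite{Les}.

A \emph{cone} $\Gamma\subset\R^p$ is a nonempty open subset of $\R^p\setminus\{0\}$ invariant under positive dilations, or the closure of such a set. On a closed cone, smooth means that all derivatives extend continuously from the interior. For $\mu\neq0$ we write $\mu=r\omega$ with $r=|\mu|$ and $\omega\in S\Gamma:=\Gamma\cap S^{p-1}$. The symbols $\partial_j$ and $\partial^\alpha$ denote derivatives in $\mu$, and $\Z_+=\{0,1,2,\dots\}$.

The space $\sym^m(\Gamma)$ consists of the $f\in C^\infty(\Gamma)$ such that, for all $\alpha$,
\[
 (\partial^\alpha f)(r\omega)=O(r^{m-|\alpha|}),\qquad r\ge1,
\]
uniformly for $\omega$ in compact subsets of $S\Gamma$. We write $\CS^m(\Gamma)$ for the classical symbols. These have an expansion in terms of degree $m,m-1,\dots$ which are homogeneous for $r\ge1$.

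The families in $\Lop^m(M,E,\Gamma)$ are given locally by symbols with
\[
 |\partial_x^\beta\partial_\xi^\gamma\partial^\alpha a(x,\xi,\mu)|
 \le C\,(1+|\xi|+|\mu|)^{m-|\gamma|-|\alpha|}.
\]
The estimate is uniform for $x$ in a compact set, $\xi\in\R^n$, and $\mu\in\{t\nu\mid\nu\in K,\ t\ge1\}$ with $K\subset\Gamma$ compact. The family lies in $\CL^m(M,E,\Gamma)$ if $a\sim\sum_{j\ge0}a_{m-j}$, where the symbol $a_{m-j}$ is homogeneous of degree $m-j$ in $(\xi,\mu)$ for $|(\xi,\mu)|\ge1$. We write $\Lop^m(M,E)$ for the operators without parameter. A star in place of $m$ denotes the linear span over all $m\in\R$.

We need three standard facts.
\begin{enumerate}
\item[(C1)] $\Lop^*(M,E,\Gamma)$ is an algebra filtered by order, with subalgebra $\CL^*(M,E,\Gamma)$. In both, $\partial_j$ lowers the order by one and multiplication by $\mu_j$ raises it by one. Each $A\in\Lop^m(M,E,\Gamma)$ is a smooth map from $\Gamma$ to the Fr\'echet space $\Lop^m(M,E)$.

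\item[(C2)] For $m<-n$ the operators in $\Lop^m(M,E)$ are of trace class, and $\tr$ is continuous on this space. For $A\in\Lop^m(M,E,\Gamma)$ one has
\[
 \tr A(\mu)=\int_{\R^n}b(\xi,\mu)\,d\xi ,
\]
where $b$ is a scalar symbol of order $m$, classical if $A$ is. (Localize $A$ by a finite partition of unity, integrate the matrix traces of the local symbols over $x$, add, and divide by $(2\pi)^n$.)

\item[(C3)] $\tr[P,Q]=0$ for $P\in\Lop^s(M,E)$ and $Q\in\Lop^{s'}(M,E)$ with $s+s'<-n$. (Let $\Lambda=(1+\nabla^*\nabla)^{s/2}$. Then $P\Lambda^{-1}$ is bounded and $\Lambda Q$ is of trace class, so $\tr PQ=\tr\Lambda QP\Lambda^{-1}$. In an eigenbasis of $\Lambda$ this is seen to equal $\tr QP$.)
\end{enumerate}

\begin{lemma}\label{low}
Let $A\in\Lop^m(M,E,\Gamma)$ with $m+n<0$. Then $\tr A(\cdot)\in\sym^{m+n}(\Gamma)$. If $A\in\CL^m(M,E,\Gamma)$, then $\tr A(\cdot)\in\CS^{m+n}(\Gamma)$.
\end{lemma}

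\begin{proof}
Differentiate under the integral in (C2) and use
\[
 \int_{\R^n}(1+|\xi|+|\mu|)^{m-|\alpha|}\,d\xi=C\,(1+|\mu|)^{m+n-|\alpha|}.
\]
In the classical case apply this to the terms $b_{m-j}$ and to the remainders of the expansion of $b$. The substitution $\xi\mapsto r\xi$ shows that $\int b_{m-j}(\xi,\mu)\,d\xi$ is homogeneous of degree $m+n-j$ for $r\ge1$.
\end{proof}

\section{The symbol valued trace on $\Lop^*(M,E,\Gamma)$}

From here on the cone $\Gamma$ is connected, and $\cP=\C[\mu_1,\dots,\mu_p]$ is regarded as a subspace of $\sym^*(\Gamma)$. Connectedness is used only through the following fact:
\begin{equation}\label{poly}
 f\in C^\infty(\Gamma),\quad \partial^\alpha f=0\ \text{ for all }|\alpha|=N
 \quad\Longrightarrow\quad f\in\cP,\quad \deg f<N.
\end{equation}
For open $\Gamma$ this is elementary calculus. A closed cone is star-shaped about $0$, and there it is Taylor's formula.

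\begin{dfn}
For $d\notin\Z_+$ let $\tilde\sym^d(\Gamma):=\sym^d(\Gamma)$. For $d\in\Z_+$ let $\tilde\sym^d(\Gamma)$ consist of those $f\in\bigcap_{\varepsilon>0}\sym^{d+\varepsilon}(\Gamma)$ for which $\partial^\alpha f\in\sym^{d-|\alpha|}(\Gamma)$ whenever $|\alpha|>d$.
\end{dfn}

The trace is a linear functional on the subspace $\cT:=\bigcup_{s<-n}\Lop^s(M,E)$ of $\Lop^*(M,E)$. Fix a linear extension
\[
 \tau:\Lop^*(M,E)\longrightarrow\C,\qquad \tau|_{\cT}=\tr ,
\]
for instance by setting $\tau=0$ on an algebraic complement of $\cT$. For $A\in\Lop^*(M,E,\Gamma)$ we denote the function $\mu\mapsto\tau(A(\mu))$ by $\tau A$.

\begin{lemma}\label{diff}
For every $A\in\Lop^m(M,E,\Gamma)$ the function $\tau A$ is smooth, and
\[
 \partial_j(\tau A)=\tau(\partial_jA),\qquad j=1,\dots,p .
\]
\end{lemma}

\begin{proof}
Take an integer $N\ge2$ with $m-N<-n$. If the segment from $\nu$ to $\nu+h$ lies in $\Gamma$, then
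\[
 A(\nu+h)=\sum_{|\alpha|<N}\frac{h^\alpha}{\alpha!}\,\partial^\alpha A(\nu)
 +N\sum_{|\alpha|=N}\frac{h^\alpha}{\alpha!}\int_0^1(1-t)^{N-1}\,\partial^\alpha A(\nu+th)\,dt .
\]
By (C1) the integrands are continuous with values in $\Lop^{m-N}(M,E)$. On that space $\tau$ equals $\tr$ and is continuous, so it passes under the integrals. On the finite sums we need only its linearity. Hence
\begin{equation}\label{taylor}
\begin{split}
 \tau A(\nu+h)={}&\sum_{|\alpha|<N}\frac{h^\alpha}{\alpha!}\,\tau\big(\partial^\alpha A(\nu)\big)\\
 &+N\sum_{|\alpha|=N}\frac{h^\alpha}{\alpha!}\int_0^1(1-t)^{N-1}\tr\partial^\alpha A(\nu+th)\,dt .
\end{split}
\end{equation}
At an interior point $\nu$ this gives
\[
 \tau A(\nu+h)=\tau A(\nu)+\sum_jh_j\,\tau\big(\partial_jA(\nu)\big)+O(|h|^2),\qquad h\to0 .
\]
So $\tau A$ is differentiable there, with the asserted derivatives. If $\Gamma$ is closed, \eqref{taylor} with $\nu=0$ shows in addition that $\tau A$ is continuous on all of $\Gamma$.\footnote{One may also admit conic sets which are manifolds with boundary. Near a boundary point such a set is star-shaped about a nearby interior point, which then serves as $\nu$. Nothing else changes.} The same applies to each family $\partial^\alpha A$, so $\tau A$ is smooth.
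\end{proof}

\begin{lemma}\label{growth}
If $A\in\Lop^m(M,E,\Gamma)$ and $d=m+n$, then $\tau A\in\tilde\sym^{d}(\Gamma)$.
\end{lemma}

\begin{proof}
For $d<0$ this is Lemma \ref{low}. For $d>0$, $d\notin\Z_+$, induction on $\lfloor d\rfloor$ gives $\partial_j(\tau A)=\tau(\partial_jA)\in\sym^{d-1}(\Gamma)$. The only estimate left is the one for $\tau A$ itself, and
\begin{equation}\label{ray}
 \tau A(r\omega)=\tau A(\omega)+\int_1^r\sum_j\omega_j\,\tau(\partial_jA)(t\omega)\,dt
\end{equation}
is $O(r^d)$, locally uniformly in $\omega$. For $d\in\Z_+$ apply these two cases to $\partial^\alpha A$ with $|\alpha|>d$, and to $A$ regarded as a family of order $m+\varepsilon$, $0<\varepsilon<1$.
\end{proof}

\begin{theorem}\label{main}
Let $E$ be a vector bundle over a closed manifold $M$ of dimension $n$, and let $\Gamma\subset\R^p$ be any connected cone. Exactly one linear map
\[
 \TR:\Lop^*(M,E,\Gamma)\longrightarrow\sym^*(\Gamma)/\cP
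\]
satisfies
\begin{enumerate}
\item[\rm(i)] $\TR(AB)=\TR(BA)$,
\item[\rm(ii)] $\TR(\partial_jA)=\partial_j\TR(A)$ for $j=1,\dots,p$,
\item[\rm(iii)] $\TR(A)=\tr A(\cdot)\bmod\cP$ for $A\in\Lop^m(M,E,\Gamma)$ with $m+n<0$.
\end{enumerate}
It is already determined by {\rm(ii)} and {\rm(iii)}, and it has the further properties
\begin{enumerate}
\item[\rm(iv)] $\TR(\mu_jA)=\mu_j\TR(A)$ for $j=1,\dots,p$,
\item[\rm(v)] for $A\in\Lop^m(M,E,\Gamma)$ the class $\TR(A)$ has a representative in $\tilde\sym^{m+n}(\Gamma)$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Uniqueness:}\quad Let $T_1,T_2$ satisfy (ii) and (iii), and let $f$ represent $T_1(A)-T_2(A)$. If $N$ is large and $|\alpha|=N$, then $\partial^\alpha f$ represents $T_1(\partial^\alpha A)-T_2(\partial^\alpha A)=0$. These finitely many derivatives of $f$ are therefore polynomials, so all derivatives of some higher order vanish. By \eqref{poly}, $f\in\cP$.

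\emph{Existence:}\quad Put $\TR(A):=\tau A\bmod\cP$. By Lemma \ref{growth} this is a linear map into $\sym^*(\Gamma)/\cP$ which satisfies (v). Property (ii) is Lemma \ref{diff}. Properties (iii) and (iv) hold because $\tau$ extends $\tr$ and is linear. For (i), let $A$ and $B$ have orders $m$ and $m'$, and let $|\alpha|>m+m'+n$. Lemma \ref{diff}, the Leibniz rule and (C3) give
\[
 \partial^\alpha\big(\tau[A,B]\big)
 =\sum_{\beta\le\alpha}\binom\alpha\beta\tr\big[\partial^\beta A,\partial^{\alpha-\beta}B\big]=0 .
\]
Hence $\tau[A,B]\in\cP$ by \eqref{poly}.
\end{proof}

\begin{remark}
By uniqueness, $\TR$ does not depend on $\tau$. The theorem includes cones with $H^1_{\rm dR}(\Gamma)\ne0$, such as $\R^2\setminus\{0\}$.
\end{remark}

The next proposition is not needed for the theorems. It expresses $\TR$ without reference to $\tau$, and shows that the formula of \cite[Prop.~4.9]{LP} remains true when $\Gamma$ is not star-shaped.

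\begin{proposition}
Let $A\in\Lop^m(M,E,\Gamma)$, $\nu\in\Gamma$, and let $N>m+n$ be a positive integer. Then
\[
 R(\mu):=A(\mu)-\sum_{|\alpha|<N}\frac{(\mu-\nu)^\alpha}{\alpha!}\,\partial^\alpha A(\nu)
\]
lies in $\cT$ for every $\mu\in\Gamma$, and $\TR(A)=\tr R(\cdot)\bmod\cP$.
\end{proposition}

\begin{proof}
Let $\lambda$ be a linear functional on $\Lop^*(M,E)$ which vanishes on $\cT$. Lemma \ref{diff}, applied to $\tau$ and to $\tau+\lambda$, gives $\partial^\alpha(\lambda A)=\lambda(\partial^\alpha A)$ for all $\alpha$. This is zero for $|\alpha|=N$. By \eqref{poly}, $\lambda A$ equals its Taylor polynomial of degree $N-1$ at $\nu$, that is, $\lambda(R(\mu))=0$. As $\lambda$ was arbitrary, $R(\mu)\in\cT$. Thus $\tr R(\mu)=\tau(R(\mu))$, which differs from $\tau A(\mu)$ by a polynomial.
\end{proof}

\section{The symbol valued trace on $\CL^*(M,E,\Gamma)$}

It remains to describe the values of $\TR$ on classical families.

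\begin{dfn}
A symbol $f\in\sym^*(\Gamma)$ is \emph{$\log$--polyhomogeneous} if for $r\ge1$
\[
 f(r\omega)\sim\sum_{j\ge0}\sum_{l=0}^{k_j}f_{jl}(\omega)\,r^{m_j}\log^lr,
 \qquad f_{jl}\in C^\infty(S\Gamma),\quad m_j\searrow-\infty .
\]
This means that, for every $q>0$, subtracting the terms with $m_j>-2q$ leaves a function which satisfies the estimates of $\sym^{-q}(\Gamma)$. We write $\PS^*(\Gamma)$ for the space of these symbols. It contains $\cP$ and is stable under $\partial_j$ and $\mu_j$.
\end{dfn}

\begin{lemma}\label{expansion}
Let $A\in\CL^m(M,E,\Gamma)$ and $d=m+n$. Then
\begin{equation}\label{exp}
 \tau A(r\omega)\sim\sum_{j\ge0}u_j(\omega)\,r^{d-j}
 +\sum_{k\in\Z,\ 0\le k\le d}\big(v_k(\omega)+w_k(\omega)\log r\big)\,r^k
\end{equation}
with $u_j,v_k,w_k\in C^\infty(S\Gamma)$. In particular, $\tau A\in\PS^*(\Gamma)$.
\end{lemma}

\begin{proof}
For $d<0$ this is Lemma \ref{low}. Let $d\ge0$. By induction on $\lfloor d\rfloor$, the integrand in \eqref{ray} has an expansion \eqref{exp} with $d-1$ in place of $d$. Given $q>0$, write it as a finite sum of terms of this expansion plus $\rho(t\omega)$, where $\rho$ satisfies the symbol estimates of order $-q-1$ for $|\mu|\ge1$.

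The explicit terms are integrated by
\[
 \int_1^rt^{z-1}\,dt=\begin{cases}(r^z-1)/z,&z\neq0,\\ \log r,&z=0,\end{cases}
 \qquad
 \int_1^rt^{k-1}\log t\,dt=\frac{r^k\log r}{k}-\frac{r^k-1}{k^2}\quad(k\ge1).
\]
The results are of the form allowed in \eqref{exp}. Here we use $d\ge0$, which lets us absorb functions of $\omega$ alone into $v_0$.

The remainder contributes
\[
 \int_1^r\rho(t\omega)\,dt=F(\omega)-F(r\omega),\qquad F(\mu):=|\mu|\int_1^\infty\rho(t\mu)\,dt .
\]
Since $|\partial_\mu^\alpha(\rho(t\mu))|\le C\,t^{-q-1}|\mu|^{-q-1-|\alpha|}$, we may differentiate under the integral. So $F$ is smooth and satisfies the symbol estimates of order $-q$ for $|\mu|\ge1$. The term $F(\omega)$ again goes into $v_0$.

This proves \eqref{exp} up to a remainder of order $-q$. The coefficients of the terms of degree greater than $-q$ do not change when $q$ is increased, because an asymptotic expansion along a ray is unique.
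\end{proof}

\begin{theorem}\label{classical}
For every connected cone $\Gamma$, the map of Theorem \ref{main} restricts to a linear map
\[
 \TR:\CL^*(M,E,\Gamma)\longrightarrow\PS^*(\Gamma)/\cP
\]
with the properties {\rm(i)--(v)}. No other map between these spaces satisfies {\rm(ii)} and {\rm(iii)}.
\end{theorem}

\begin{proof}
Existence follows from Theorem \ref{main} and Lemma \ref{expansion}. The uniqueness argument of Theorem \ref{main} involves only $A$ and its derivatives, and these are classical when $A$ is.
\end{proof}

\end{document}
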